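# Three symplectic models of BG and the shoelace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cueca and Zhu proved that the nerve, loop group and Manin triple models of the 2-shifted symplectic structure on $BG$ are symplectic Morita equivalent. We give a short proof that treats both equivalences by one argument. Written in terms of the vertices of a simplex, each 2-form in the theorem is a signed area, and both equivalences express the additivity of area.

## 1. Introduction

**Previous results.** The theorem reproved here is [CZ, Theorem 1.1]. It compares three objects attached to a Lie group $G$ with quadratic Lie algebra:

- the nerve of $G$, with the forms of Brylinski and Weinstein [B, W];
- Henriques' 2-group of paths and loops [H], with Segal's form [PS];
- the Mehta–Tang local 2-group [MT] of the Lu–Weinstein double group [LW] of a Manin triple.

The proof in [CZ], the only one I know, treats the two equivalences separately. For loops it uses transgression, an auxiliary 1-form of Brylinski, and explicit tangent maps of the faces. For Manin triples it takes the Kan conditions and closedness from [LW, MT], and then compares three 2-forms term by term on tangent vectors. Normalization and nondegeneracy are checked separately in each model.

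Related tools are known for each half. Alekseev and Meinrenken [AM] construct a primitive of the Cartan 3-form on quasi-periodic paths and study its behaviour under concatenation. Ševera [S] encodes the identities for the forms on the nerve in a group law. It attaches 2-forms to polygons, and a square gives the Lu–Weinstein form; see also [M]. His law can also be used to derive the last identity of Section 6. Recently Álvarez, Krishna and Ronchi [AKR] compared the models attached to different Manin triples.

**What is new.** The contribution is the proof, which rests on two observations.

1. The loop and Manin models are the same construction, applied to two submersions $E\to G$. The Kan conditions, the hypercover property, closedness, normalization and nondegeneracy can therefore be proved once (Section 4).
2. The 2-form on the nerve is a sum of three edge terms (Section 3). The main identity in each model then reduces to a one-line calculation on a single edge, summed around the boundary (Sections 5 and 6).

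The construction in Section 4 is the standard pullback of a 2-groupoid [Z]. Using vertices is the classical passage to homogeneous cochains, and the polygon viewpoint is Ševera's. No theorem from the works cited is assumed. We use only basic calculus on Banach manifolds and Lie groups, including the Hilbert Lie group of Sobolev paths.

We obtain exactly the maps, forms and constants of [CZ], without assuming simple connectivity. Section 7 adds two short consequences.

## 2. Definitions and statement

Let $G$ be a connected Lie group whose Lie algebra $\mathfrak g$ has a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$. For $\mathfrak g$-valued 1-forms put
$$\langle\mu,\nu\rangle(v,w)=\langle\mu(v),\nu(w)\rangle-\langle\mu(w),\nu(v)\rangle .$$
This pairing is antisymmetric in $\mu,\nu$. The left and right Maurer–Cartan forms are $\theta^l$ and $\theta^r$.

### Shifted symplectic 2-groups

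We recall the definitions of [CZ] for simplicial Banach manifolds $X_\bullet$ with $X_0=\{*\}$.

Such an $X_\bullet$ is a *Lie 2-group* if its horn maps are surjective submersions in degrees $1,2$ and diffeomorphisms in degrees $\ge3$. A simplicial map $f:X_\bullet\to Y_\bullet$ is a *hypercover* if $f_1$ is a surjective submersion and $X_2\to X_1^3\times_{Y_1^3}Y_2$ is a diffeomorphism. The *local* versions of these notions ask only for submersions and injective étale maps, respectively.

On forms on $X_n$ put $\delta=\sum(-1)^id_i^*$ and $D=\delta+(-1)^nd$. Let $\alpha=\alpha_2+\alpha_1$, with $\alpha_2$ a 2-form on $X_2$ and $\alpha_1$ a 3-form on $X_1$. It is *2-shifted symplectic* if it is closed ($D\alpha=0$), normalized (killed by all $s_i^*$) and nondegenerate.

Nondegeneracy refers to the tangent complex at the base point, which lives in degrees $2$ and $1$:
$$\ker Td_0\cap\ker Td_1\xrightarrow{\ Td_2\ }T_*X_1 .$$
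It means that $H_2=0$ and that
$$\lambda(v,w)=\alpha_2(Ts_1v,Ts_0w)+\alpha_2(Ts_1w,Ts_0v)$$
induces a nondegenerate pairing on $H_1$.

Let $\alpha,\alpha'$ be 2-shifted symplectic, let $f$ be a hypercover, and let $B$ be a 2-form on $X_1$. Then
$$(X_\bullet,\alpha)\xleftarrow{\ \mathrm{id}\ }(X_\bullet,B)\xrightarrow{\ f\ }(Y_\bullet,\alpha')$$
is a *symplectic Morita equivalence* if $\alpha-f^*\alpha'=DB$.

### The nerve

Here $NG_n=G^n$. For maps $g,h:M\to G$ write
$$\Omega(g,h)=\langle g^*\theta^l,h^*\theta^r\rangle .$$
Taking $g,h$ to be the two projections defines a 2-form $\Omega$ on $G^2$. Put $\Theta=\frac16\langle\theta^l,[\theta^l,\theta^l]\rangle$ and $\Omega_\bullet=\Omega-\Theta$.

### The loop model

Fix an integer $r\ge1$. The manifold $\mathbb G_n$ consists of the continuous maps from the 1-skeleton of $\Delta^n$ to $G$ that have Sobolev class $H^r$ on each edge and send the last vertex to $e$. Simplicial operators act by precomposition, followed by the right translation that returns the last vertex to $e$. The map $ev_\bullet:\mathbb G_\bullet\to NG_\bullet$ sends a map with vertex values $x_0,\dots,x_n$ to $(x_0x_1^{-1},\dots,x_{n-1}x_n^{-1})$.

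Edges run from the larger vertex to the smaller. Thus $\mathbb G_1=P_eG$ is the group of paths starting at $e$. The space $\mathbb G_2$ consists of based loops $\tau$, which visit the vertices $2,1,0$ at times $0,\frac13,\frac23$. The faces are
$$d_0\tau(t)=\tau(\tfrac t3),\qquad d_1\tau(t)=\tau(1-\tfrac t3),\qquad d_2\tau(t)=\tau(\tfrac{1+t}3)\,\tau(\tfrac13)^{-1}.$$
This is the model of [CZ, §3.2 and Appendix B]. For $r=1$, $\mathbb G_2$ is the usual group of based $H^1$ loops. For $r>1$ regularity has to be read edgewise, as here, because degenerate loops have corners.

Identify tangent vectors with $\mathfrak g$-valued functions by left translation. Define
$$\omega(v,w)=\int_0^1\langle v',w\rangle\,dt\ \text{ on }\mathbb G_2,\qquad
\omega^P(v,w)=\frac12\int_0^1\big(\langle v',w\rangle-\langle v,w'\rangle\big)\,dt\ \text{ on }\mathbb G_1 .$$

### The Manin model

Let $\mathfrak g=\mathfrak h_+\oplus\mathfrak h_-$, with $\mathfrak h_\pm$ isotropic subalgebras. Let $H_\pm\to G$ be homomorphisms integrating the inclusions. They need not be injective. We omit them from the notation, so mixed products are always taken in $G$.

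The simplicial manifold $\bar\Gamma_\bullet$ is the Artin–Mazur codiagonal of the double group of squares with sides in $H_\pm$ that commute in $G$. Explicitly, take the grid with nodes $(i,j)$, $0\le i\le j\le n$. An $n$-simplex labels each step $(i,j)\to(i,j+1)$ by an element of $H_-$ and each step $(i,j)\to(i+1,j)$ by an element of $H_+$, so that all unit squares commute in $G$. Straight segments are labelled by the products of their steps, from left to right. A monotone map $f$ acts by pulling labels back along $(i,j)\mapsto(f(i),f(j))$.

In the notation of [CZ, §4.2], $\bar\Gamma_1=H_-\times H_+$ and
$$\bar\Gamma_2=\{(a_1,a_2,a_3,h_1,h_2,h_3)\in H_-^3\times H_+^3:\ h_3a_1=a_2h_2\},$$
with faces $d_0=(a_1,h_1)$, $d_1=(a_3a_2,h_2h_1)$ and $d_2=(a_3,h_3)$. The forms are
$$\bar\omega=\Omega(h_3,a_1)-\Omega(a_2,h_2)\ \text{ on }\bar\Gamma_2,\qquad \beta=\Omega(a,h)\ \text{ on }\bar\Gamma_1 .$$
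The map $\Phi_\bullet:\bar\Gamma_\bullet\to NG_\bullet$ is given on edges by $(a,h)\mapsto ah$.

### The theorem

**Theorem** ([CZ], for $G$ and $H_\pm$ simply connected). *The pairs $(NG_\bullet,\Omega_\bullet)$ and $(\mathbb G_\bullet,\omega)$ are 2-shifted symplectic Lie 2-groups, and $(\bar\Gamma_\bullet,\bar\omega)$ is a 2-shifted symplectic local Lie 2-group. Moreover:*

1. *$(\mathbb G_\bullet,\omega)\xleftarrow{\mathrm{id}}(\mathbb G_\bullet,\omega^P)\xrightarrow{ev_\bullet}(NG_\bullet,\frac12\Omega_\bullet)$ is a symplectic Morita equivalence.*
2. *$(\bar\Gamma_\bullet,\bar\omega)\xleftarrow{\mathrm{id}}(\bar\Gamma_\bullet,\beta)\xrightarrow{\Phi_\bullet}(NG_\bullet,\Omega_\bullet)$ is a symplectic Morita equivalence of local Lie 2-groups.*

Part 2 is local in [CZ] as well; see §4.3 there.

## 3. The triangle formula

For maps $x,y:M\to G$ put
$$\xi_x=x^*\theta^l,\qquad x\wedge y=\langle\xi_x,\xi_y\rangle=-\,y\wedge x .$$
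The product rule gives
$$(xy^{-1})^*\theta^l=\mathrm{Ad}_y(\xi_x-\xi_y),\qquad (yz^{-1})^*\theta^r=\mathrm{Ad}_y(\xi_y-\xi_z).\tag{1}$$
When we pair these two forms, $\mathrm{Ad}_y$ drops out:
$$\boxed{\ \Omega(xy^{-1},yz^{-1})=\langle\xi_x-\xi_y,\ \xi_y-\xi_z\rangle=x\wedge y+y\wedge z+z\wedge x.\ }\tag{2}$$
This is the shoelace formula for twice the signed area of the triangle with vertices $\xi_x,\xi_y,\xi_z$.

We also need the classical identity $D\Omega_\bullet=0$, which has three components. First, $d\Theta=0$ because $\Theta$ is bi-invariant.

Second, write a point of $G^3$ as $(x_0x_1^{-1},x_1x_2^{-1},x_2x_3^{-1})$ with $x_3=e$. By (2), each $x_i\wedge x_j$ occurs twice in $\delta\Omega$, with opposite signs. So $\delta\Omega=0$.

Third, put $\mu=g^*\theta^l$ and $\nu=h^*\theta^r$. Then $(gh)^*\theta^l=\mathrm{Ad}_h^{-1}(\mu+\nu)$, $d\mu=-\frac12[\mu,\mu]$ and $d\nu=\frac12[\nu,\nu]$. Hence
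$$g^*\Theta+h^*\Theta-(gh)^*\Theta=-\tfrac12\langle[\mu,\mu],\nu\rangle-\tfrac12\langle\mu,[\nu,\nu]\rangle=d\,\Omega(g,h),\tag{3}$$
that is, $\delta\Theta=d\Omega$.

## 4. One lemma for both models

Let $p:(E,*)\to(G,e)$ be a submersion of pointed Banach manifolds. Let $E_n$ be the set of simplices of $NG_\bullet$ together with a lift of each edge to $E$:
$$E_n=\{(\gamma_{ij})_{0\le i<j\le n}:\ \gamma_{ij}\in E,\quad p(\gamma_{ij})\,p(\gamma_{jk})=p(\gamma_{ik})\}.$$
Set $\gamma_{ii}=*$, and let a monotone map $f$ act by $(\gamma_{ij})\mapsto(\gamma_{f(i)f(j)})$. Forgetting the lifts gives a simplicial map $p_\bullet:E_\bullet\to NG_\bullet$. The *vertices* $x_i=p(\gamma_{in})$ satisfy $p(\gamma_{ij})=x_ix_j^{-1}$.

**Lemma.** *Let $B$ be a 2-form on $E$ with $dB=-p^*\Theta$. On $E_2$ define*
$$A_{ij}=\gamma_{ij}^*B+x_i\wedge x_j,\qquad \sigma=A_{01}+A_{12}-A_{02}.$$
*Then*
$$(E_\bullet,\sigma)\xleftarrow{\ \mathrm{id}\ }(E_\bullet,B)\xrightarrow{\ p_\bullet\ }(NG_\bullet,\Omega_\bullet)$$
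*is a symplectic Morita equivalence of 2-shifted symplectic local Lie 2-groups. If $p$ is surjective, the word "local" may be omitted.*

**Proof.** *Smoothness and horns.* The map $E_n\to NG_n$ is a base change of a power of $p$, so $E_n$ is a manifold. The horn maps in degree 1 are $E\to *$. In degree 2, two edges determine the image of the third in $G$, so each horn map $E_2\to E^2$ is a base change of $p$. It is therefore a submersion, surjective if $p$ is.

For $n\ge3$, the $k$-th horn contains all edges and all triangles through the vertex $k$. Put $g_{ij}=p(\gamma_{ij})$ and $g_{ji}=g_{ij}^{-1}$. The relations on these triangles say $g_{ij}=g_{ik}g_{jk}^{-1}$, which implies all the other relations. So a horn and a simplex are the same data, and the horn map is a diffeomorphism.

*Hypercover.* We have $p_1=p$, and $E_2=E^3\times_{G^3}NG_2$ by definition.

*The form identity.* By (2),
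$$\sigma=\delta B+p_2^*\Omega .$$
Together with $dB=-p^*\Theta$, this says $\sigma-p_\bullet^*\Omega_\bullet=DB$. In particular $D\sigma=0$.

*Normalization.* In the coordinates $(\gamma_{01},\gamma_{12},\gamma_{02})$ we have $s_0\gamma=(*,\gamma,\gamma)$ and $s_1\gamma=(\gamma,*,\gamma)$. Since $\Omega(e,g)=\Omega(g,e)=0$, we get $s_i^*\sigma=B-B=0$.

*Nondegeneracy.* For $v\in T_*E$ write $\bar v=Tp(v)\in\mathfrak g$. The degree 2 part of the tangent complex is $\{(v,0,0):\bar v=0\}$, and the differential sends $(v,0,0)$ to $v$. So $H_2=0$, and $v\mapsto\bar v$ identifies $H_1$ with $\mathfrak g$. Moreover
$$\sigma\big((v,0,v),(0,w,w)\big)=\langle\bar v,\bar w\rangle-B(v,w).$$
Symmetrizing gives $\lambda(v,w)=2\langle\bar v,\bar w\rangle$, which is nondegenerate on $H_1$.

The hypothesis on $dB$ was used only in the form identity. The other steps, applied to $p=\mathrm{id}_G$ and $B=0$, show that $NG_\bullet$ is a Lie 2-group on which the closed form $\Omega_\bullet$ is normalized and nondegenerate. ∎

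In each model it remains to recognize $E_\bullet$, check $dB=-p^*\Theta$, and compute $A_{ij}$.

## 5. Proof of part 1

Take $E=P_eG$, $p(\gamma)=\gamma(1)$ and $B=2\omega^P$. The homomorphism $p$ has the smooth local section $\exp X\mapsto(t\mapsto\exp tX)$. It is therefore a submersion, and it is surjective because $G$ is connected.

**The simplicial manifold.** Given a point of $E_n$, place on the edge $ij$ the path $t\mapsto\gamma_{ij}(t)x_j$, which runs from $x_j$ to $x_i$. This gives a point of $\mathbb G_n$. The inverse map restricts to each edge and right-translates its starting point to $e$. These smooth simplicial maps identify $E_\bullet$ with $\mathbb G_\bullet$, and $p_\bullet$ with $ev_\bullet$.

**The primitive.** Both $B$ and $p^*\Theta$ are left-invariant. For $u,v,w$ in the Lie algebra of $P_eG$, put $f=\langle[u,v],w\rangle$. Then
$$B([u,v],w)=\int_0^1\big(f'-2\langle[u,v],w'\rangle\big)\,dt .$$
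The function $f$ is cyclically symmetric in $u,v,w$, and the cyclic sum of $\langle[u,v],w'\rangle$ is $f'$. Since $f(0)=0$,
$$dB(u,v,w)=-\sum_{\rm cyc}B([u,v],w)=-\int_0^1(3f'-2f')\,dt=-f(1)=-p^*\Theta(u,v,w).$$

**The area.** Fix an edge $ij$. Let $\eta_t$ be the pullback of $\theta^l$ by the map $\gamma_{ij}(t)x_j:E_2\to G$, so that $\eta_0=\xi_{x_j}$ and $\eta_1=\xi_{x_i}$. Evaluated on any tangent vector, $\eta_t$ is an $H^1$ function of $t$, which justifies the calculus below.

By (1), $\gamma_{ij}(t)^*\theta^l=\mathrm{Ad}_{x_j}(\eta_t-\eta_0)$. Since $x_j$ does not depend on $t$,
$$\gamma_{ij}^*B=\int_0^1\langle\eta_t',\eta_t-\eta_0\rangle\,dt=\int_0^1\langle\eta_t',\eta_t\rangle\,dt-x_i\wedge x_j .$$
Thus $A_{ij}$ is the line integral $\int\langle\eta',\eta\rangle\,dt$ along the edge $ij$. The loop traverses the edge $12$, then $01$, and then $02$ backwards. So $\sigma$ is the same integral around the loop:
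$$\sigma(v,w)=\oint\big(\langle v',w\rangle-\langle v,w'\rangle\big)\,dt=2\,\omega(v,w),$$
by integration by parts. Apply the Lemma and divide all forms by 2. ∎

## 6. Proof of part 2

Take $E=H_-\times H_+$, $p(a,h)=ah$ and $B=\beta$. The derivative of $p$ at $(e,e)$ is the isomorphism $\mathfrak h_-\oplus\mathfrak h_+\to\mathfrak g$. Since $p$ is equivariant for left translation by $H_-$ and right translation by $H_+$, it is a submersion everywhere.

**The simplicial manifold.** In a labelled grid, let $a_{ij}$ and $h_{ij}$ be the labels of the segments $(i,i)\to(i,j)$ and $(i,j)\to(j,j)$. Passing from step labels to the partial products $\gamma_{ij}=(a_{ij},h_{ij})$ is a smooth, invertible change of coordinates.

If the squares commute, the product along a route depends only on its endpoints, so $(\gamma_{ij})\in E_n$. Conversely, given a point of $E_n$, assign to the node $(i,j)$ the value
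$$m_{ij}=a_{ij}^{-1}x_i=h_{ij}x_j\in G .$$
A step from a node with value $y$ to a node with value $z$ then has label $yz^{-1}$ in $G$, so the squares commute. On both sides a monotone map $f$ acts by $(\gamma_{ij})\mapsto(\gamma_{f(i)f(j)})$. This identifies $E_\bullet$ with $\bar\Gamma_\bullet$, and $p_\bullet$ with $\Phi_\bullet$.

For $n=2$ the grid is
$$\begin{array}{ccccc}
x_0\\
\quad\downarrow{\scriptstyle a_3}\\
m_{01}&\xrightarrow{\ h_3\ }&x_1\\
\quad\downarrow{\scriptstyle a_2}&&\quad\downarrow{\scriptstyle a_1}\\
m_{02}&\xrightarrow{\ h_2\ }&m_{12}&\xrightarrow{\ h_1\ }&x_2 .
\end{array}$$

**The primitive.** By isotropy, $\Theta$ pulls back to zero on $H_\pm$. So (3) reads $d\beta=-p^*\Theta$.

**The area.** Applying (2) to $x_i,m_{ij},x_j$ gives
$$A_{ij}=x_i\wedge m_{ij}+m_{ij}\wedge x_j .$$
Hence $\sigma$ is the shoelace sum of a hexagon:
$$\sigma=x_0\wedge m_{01}+m_{01}\wedge x_1+x_1\wedge m_{12}+m_{12}\wedge x_2+x_2\wedge m_{02}+m_{02}\wedge x_0 .$$
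By isotropy, the left column and the bottom row of the grid have zero area:
$$\begin{aligned}
0&=\Omega(a_3,a_2)=x_0\wedge m_{01}+m_{01}\wedge m_{02}+m_{02}\wedge x_0,\\
0&=\Omega(h_2,h_1)=m_{02}\wedge m_{12}+m_{12}\wedge x_2+x_2\wedge m_{02}.
\end{aligned}$$
Subtracting these from $\sigma$ leaves the square. By (2) once more,
$$\begin{aligned}
\sigma&=(m_{01}\wedge x_1+x_1\wedge m_{12})-(m_{01}\wedge m_{02}+m_{02}\wedge m_{12})\\
&=\Omega(h_3,a_1)-\Omega(a_2,h_2)=\bar\omega .
\end{aligned}$$
The Lemma now gives part 2 and completes the proof of the Theorem. ∎

## 7. Two consequences

**The forms $\omega^P$ and $\beta$ are unique.** No other 2-forms make the two diagrams of the Theorem into symplectic Morita equivalences.

To see this, let $C$ be the difference of two such forms, so that $\delta C=0$. Take $v,w\in T_\gamma E$. Since $p$ is a submersion, there is $\tilde w\in T_*E$ such that $(0,\tilde w,w)$ is tangent to $E_2$ at $(\gamma,*,\gamma)$. Then
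$$0=\delta C\big((v,0,v),(0,\tilde w,w)\big)=-C(v,w).$$

**The Manin model lies inside a global one.** Let $E=\bigsqcup_{k\ge1}(H_-\times H_+)^k$, with base point $(e,e)$ in the piece $k=1$. Put
$$p(y_1,\dots,y_{2k})=y_1\cdots y_{2k},\qquad B=\sum_{j=1}^{2k-1}\Omega(y_j,\ y_{j+1}\cdots y_{2k}).$$
The submersion $p$ is surjective, because $H_-H_+$ is a neighbourhood of $e$ and $G$ is connected. By (3), $dB$ telescopes to $-p^*\Theta$.

The Lemma gives a 2-shifted symplectic Lie 2-group that is symplectic Morita equivalent to $(NG_\bullet,\Omega_\bullet)$, with components of varying finite dimension. It contains $(\bar\Gamma_\bullet,\bar\omega)$ as the open and closed part where every edge has $k=1$. No completeness assumption on the dressing action is needed.
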